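\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A Short Proof of Stability and Uniqueness for Distance-Decreasing Minimal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee and Wang proved that distance-decreasing solutions of the minimal surface system are stable and are determined by their boundary values. We derive both theorems from their one-dimensional case. In a basis that diagonalizes the induced metric and its first variation, the volume element of a varying graph agrees, up to a fourth order error, with a product of length elements of curves. No second variation formula for graphs and no singular values are needed. The argument applies to maps into manifolds of non-positive curvature, and it identifies an exceptional case that must be added to the original statements on closed manifolds. We also include a brief proof of the two-Jacobian criterion for stability.
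\end{abstract}

\section{Introduction}

Consider a $C^2$ map $f$ from a bounded domain $\Omega\subset\R^n$ to $\R^m$. Its graph has induced metric $G_{ij}=\delta_{ij}+\langle\partial_if,\partial_jf\rangle$, and is a minimal submanifold exactly when
\begin{equation}\label{mss}
\sum_{i,j=1}^n\partial_i\big(\sqrt{\det G}\;G^{ij}\,\partial_jf\big)=0 .
\end{equation}
For $m=1$ the volume is a convex functional of $f$, so solutions are stable and are determined by their boundary values. Lawson and Osserman \cite{lo} showed that both properties fail already for $n=m=2$. Lee and Wang \cite{lw} recovered them in the following class.

\begin{dfn}
A map $f$ between Riemannian manifolds is \emph{distance-decreasing} if $|df(v)|\le1$ for all unit tangent vectors $v$, and \emph{strictly} so if $|df(v)|<1$ for all of them.
\end{dfn}

\medskip\noindent
{\bf Theorem A (see Theorem \ref{stab}).} {\it Every distance-decreasing solution of \eqref{mss} has a stable graph. Every strictly distance-decreasing solution has a strictly stable graph.}

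\medskip\noindent
{\bf Theorem B (see Theorem \ref{uniq}).} {\it Two distance-decreasing solutions of \eqref{mss} that are continuous on $\overline\Omega$ and agree on $\partial\Omega$ are equal.}

\medskip
The proof in \cite{lw} derives a second variation formula for graphs, expands it in the singular vectors of $df$, and estimates the cross terms. Uniqueness then comes from five conditions for equality, combined according to the size of each singular value. Lee and Tsui \cite{lt} found a larger region of singular values that gives stability. Uniqueness was extended to larger classes of maps by Lee, Ooi and Tsui \cite{lot}, Li, Yang and Zhu \cite{lyz}, and Jia, Li and Yang \cite{jly}, who add majorization to the same formula. We do not reprove these extensions. Tsai and Wang \cite{tw} construct calibrations for Euclidean minimal graphs under bounds on the products of two singular values. In rank at least three, their bounds do not cover all distance-decreasing maps.

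The purpose of this note is to show that the cross terms can be avoided altogether. Instead of diagonalizing the induced metric together with the metric of the domain, we diagonalize it together with \emph{its own first variation}. The volume element then behaves like a product of $n$ factors $\sqrt{1+|df(e_i)|^2}$. Each factor involves a single Jacobi field, and what remains is essentially the convexity of $\log(1+s^2)$ for $|s|\le1$. The case of equality is also read off one factor at a time.

We keep the geodesic homotopy of \cite{lw}, and its use of the convexity of the squared length of a Jacobi field. For harmonic maps this method goes back to Hartman \cite{ha} and Schoen and Yau \cite{sy}. Our choice of basis is a real analogue of the normal frames of Hermitian geometry, and of the familiar fact that Griffiths negativity passes to the determinant bundle; see \cite{ra} for real-variable versions of such curvature notions. We have not seen it applied to minimal graphs.

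As in \cite{lw}, we work with maps into a manifold of non-positive curvature. The statements of \cite{lw} for negatively curved targets need one correction, for closed domains that are mapped into a geodesic. Remark \ref{sharp} shows that we exclude only cases in which the conclusions are false.

For completeness, the last section treats the remaining theorem of \cite{lw}. Here $|\wedge^2df|$ is the operator norm of $v\wedge w\mapsto df(v)\wedge df(w)$.

\medskip\noindent
{\bf Theorem C (see Theorem \ref{jac}).} {\it For $n>1$, a solution of \eqref{mss} with $|\wedge^2df|\le\frac1{n-1}$ has a stable graph.}

\section{A product formula for the volume element}

Throughout, $(M,g)$ is a connected Riemannian $n$-manifold, possibly with boundary, and $(N,h)$ is a Riemannian manifold of non-positive sectional curvature. Let $f_t:M\to N$ be a smooth family of maps such that each curve $t\mapsto f_t(x)$ is a geodesic, and put $V=\partial_tf_t$. The graph of $f_t$ has induced metric $G_t=g+f_t^*h$, and we write its volume element as $\rho_t\,dv_g$. Dots denote derivatives in $t$, and $\nabla$ is the connection pulled back from $N$.

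For a unit vector $v\in T_xM$, the field $J=df_t(v)$ is a Jacobi field with $\dot J=\nabla_vV$. Set
\[
u=|J|^2,\qquad \kappa=-\langle R(J,V)V,J\rangle\ge0 .
\]
Then $G_t(v,v)=1+u$, and the Jacobi equation gives
\begin{equation}\label{u}
\dot u=2\langle J,\dot J\rangle,\qquad \ddot u=2|\dot J|^2+2\kappa\ge0 .
\end{equation}
For $v=e_i$ we denote these objects by $J_i$, $u_i$, $\kappa_i$.

\begin{lem}\label{prod}
Given $x$ and $t_0$, there are a basis $e_1,\dots,e_n$ of $T_xM$, made of unit vectors, and a constant $c>0$ such that
\[
\rho_t(x)^2=c\prod_i\big(1+u_i(t)\big)+O\big((t-t_0)^4\big).
\]
In particular, at $(x,t_0)$,
\begin{equation}\label{rho}
\frac{\dot\rho}{\rho}=\frac12\sum_i\frac{\dot u_i}{1+u_i},\qquad
\frac{\ddot\rho}{\rho}=\Big(\frac{\dot\rho}{\rho}\Big)^2+\frac12\sum_i\frac{d^2}{dt^2}\log(1+u_i).
\end{equation}
\end{lem}

\begin{proof}
By the spectral theorem, some basis is orthogonal for both the inner product $G_{t_0}$ and the symmetric form $\dot G_{t_0}$. Scale its vectors to have $g$-length one; they need not be $g$-orthogonal. The matrix $(G_t(e_i,e_j))$ has diagonal entries $1+u_i$ and off-diagonal entries $O((t-t_0)^2)$. Every term of its determinant, except the product of the diagonal entries, has at least two off-diagonal factors. This gives the expansion with $c=1/\det(g(e_i,e_j))$. Take logarithms and differentiate to get \eqref{rho}.
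\end{proof}

\begin{lem}\label{conv}
If $f_{t_0}$ is distance-decreasing, then $\ddot\rho\ge0$ at $(x,t_0)$. If equality holds, then $\dot\rho=0$ there and, for each vector $e_i$ of Lemma \ref{prod},
\begin{equation}\label{eq}
(1-u_i)\,\ddot u_i=0,\qquad\kappa_i=0,\qquad\frac{d^2}{dt^2}\log(1+u_i)=0 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{u} and the Cauchy--Schwarz inequality, $\dot u^2\le4u|\dot J|^2=2u\ddot u-4u\kappa$. Hence
\[
(1+u)^2\,\frac{d^2}{dt^2}\log(1+u)=(1+u)\ddot u-\dot u^2\ \ge\ (1-u)\ddot u+4u\kappa .
\]
Both terms on the right are non-negative when $u\le1$. So $\ddot\rho/\rho$ in \eqref{rho} is a sum of non-negative terms, all of which vanish if $\ddot\rho=0$. Finally, $u_i\kappa_i=0$ implies $\kappa_i=0$, since $\kappa_i=0$ when $J_i=0$.
\end{proof}

\section{Stability and uniqueness of distance-decreasing minimal maps}

Call a section $V$ of $f^*TN$ \emph{admissible} if it has compact support and vanishes on $\partial M$. For $f_t=\exp_f(tV)$, put $A(t)=\int_D\rho_t\,dv_g$, where $D$ is the support of $V$.

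Suppose the graph $\Sigma$ of $f$ is minimal in $M\times N$. Then $\dot A(0)=0$, and the second variation of volume depends only on the normal part of the variation field. Every vector $(X,Y)$ along $\Sigma$ is, in exactly one way, a tangent vector $(X,df(X))$ plus a vertical vector $(0,V)$. Therefore $\Sigma$ is stable if and only if $\ddot A(0)\ge0$ for all admissible $V$. It is strictly stable if and only if $\ddot A(0)>0$ for all admissible $V\not\equiv0$.

A parallel section has constant length. So an admissible parallel section is zero unless $M$ is \emph{closed}, that is, compact without boundary. We say that $f$ \emph{slides} if there is an admissible parallel $V\not\equiv0$ such that $df$ takes its values in $\R V$ at each point. In that case $M$ is closed and $f(M)$ lies in a single geodesic. Indeed, along any path starting at $x_0$, the velocity of $f$ is a multiple of the parallel field $V$, so $f$ stays on the geodesic with initial velocity $V(x_0)$.

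\begin{thm}\label{stab}
Let $N$ have non-positive sectional curvature, and let $f:M\to N$ be a distance-decreasing map with minimal graph $\Sigma$. Then $\Sigma$ is stable. Each of the following makes it strictly stable:

(i) $N$ has negative sectional curvature and $f$ does not slide;

(ii) $f$ is strictly distance-decreasing and $M$ is not closed.
\end{thm}

\begin{proof}
Let $V$ be admissible. Lemma \ref{conv} gives $\ddot\rho\ge0$ at $t=0$, so $\Sigma$ is stable. Now assume $\ddot A(0)=0$. Then $\ddot\rho=0$ and \eqref{eq} hold at $t=0$ at every point.

In case (ii), every $u_i<1$, so every $\ddot u_i=0$. By \eqref{u}, $\nabla_{e_i}V=0$ for all $i$. Thus $V$ is parallel, and hence zero.

In case (i), take a point where $V\ne0$. Since all $\kappa_i=0$, the values of $df$ lie in $\R V$. So $|df(v)|=|g(w,v)|$ for some $w$ with $|w|\le1$, and $u_i=1$ only if $e_i=\pm w$. This happens for at most one index $i$. For all other indices $j$ we have $\ddot u_j=0$, hence $\dot J_j=0$ and $\dot u_j=0$. Then $\dot\rho=0$ and \eqref{rho} give $\dot u_i=0$ as well, and the last equation in \eqref{eq} becomes $\ddot u_i=0$. Thus $\nabla V=0$ wherever $V\ne0$, so $|V|$ is constant. As $f$ does not slide, $V=0$.
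\end{proof}

\begin{thm}\label{uniq}
Let $N$ be complete with non-positive sectional curvature, and let $f_0,f_1:M\to N$ be distance-decreasing maps with minimal graphs. Suppose they are joined by a homotopy that is stationary on $\partial M$ and outside a compact set. Each of the following implies $f_0=f_1$:

(i) $N$ has negative sectional curvature and $f_0$ does not slide;

(ii) $M$ is not closed.
\end{thm}

\begin{proof}
Replace the track of each $x$ under the homotopy by the geodesic $t\mapsto f_t(x)$, $0\le t\le1$, that is homotopic to it with fixed ends. By the Cartan--Hadamard theorem, this geodesic is unique and depends smoothly on $x$. The field $V=\partial_tf_t$ is admissible.

Each function $u$ is convex by \eqref{u}, and is at most $1$ at $t=0$ and $t=1$. So every $f_t$ is distance-decreasing, and $\ddot\rho\ge0$ by Lemma \ref{conv}. Minimality at the two ends gives
\begin{equation}\label{int}
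\int_0^1\!\!\int_D\ddot\rho\;dv_g\,dt=\dot A(1)-\dot A(0)=0 ,
\end{equation}
whence $\ddot\rho\equiv0$.

Fix $x$ and $0<t_0<1$, and apply \eqref{eq}. If $u_i(t_0)<1$, then $\ddot u_i(t_0)=0$. If $u_i(t_0)=1$, the convex function $u_i$ has an interior maximum, and again $\ddot u_i(t_0)=0$. By \eqref{u}, $\nabla_{e_i}V=0$ and $\kappa_i=0$ for all $i$.

So $V$ is parallel along $f_t$ for $0<t<1$, and by continuity along $f_0$. In case (ii) it follows that $V=0$. In case (i), $\kappa_i=0$ gives $V\wedge df_t(v)=0$ for all $v$, and this too persists at $t=0$. As $f_0$ does not slide, $V=0$.
\end{proof}

Theorem A is the case $M=\Omega$, $N=\R^m$ of Theorem \ref{stab}. The last proof also gives Theorem B, with no regularity assumed for $\partial\Omega$. Take $D=\Omega$ and $V=f_1-f_0$. This map has bounded gradient, is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$, so it lies in $W^{1,2}_0(\Omega)$. The vector fields under the divergence in \eqref{mss} are bounded. Testing \eqref{mss} with $V$ therefore gives $\dot A(0)=\dot A(1)=0$. Since $\rho$, $\dot\rho$ and $\ddot\rho$ are bounded, \eqref{int} holds. As above $dV=0$, and so $V=0$.

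\begin{rem}\label{sharp}
In \cite{lw}, part (i) of both theorems excludes only constant maps. However, both conclusions fail for every minimal map that slides. Such a map is locally $\gamma\circ\theta$, with $\gamma$ a geodesic and $\theta$ a real function, and $\exp_f(tV)$ is locally $\gamma\circ(\theta+t)$. Translation along $\gamma$ is an isometry of the totally geodesic submanifold $M\times\gamma$. So these graphs are all minimal and have the same induced metric. A non-constant example is a circle mapped with speed $\frac12$ onto a closed geodesic of a hyperbolic surface. The same exception occurs for harmonic maps \cite{ha}.
\end{rem}

\begin{rem}
Connectedness of $M$, completeness of $N$ and stationarity of the homotopy are used tacitly in the uniqueness proof of \cite{lw}. A free homotopy does not suffice, as the maps $x\mapsto0$ and $x\mapsto x$ from $[0,2\pi]$ to $\R/2\pi\mathbb Z$ show.

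If $M$ is non-compact and the maps agree outside a compact set, the homotopy can be dispensed with. Near any interior point where they agree, subtracting their equations in coordinates shows that $w=f_1-f_0$ satisfies $|G_0^{ij}\partial_i\partial_jw|\le C(|w|+|\partial w|)$. By Aronszajn's theorem \cite{ar}, a solution of such an inequality on a connected open set is zero if it vanishes on a non-empty open subset. Hence $f_0=f_1$.
\end{rem}

\section{The two-Jacobian criterion}

This section is not used above. Its hypothesis concerns singular values, so they now enter the argument. The final estimate is that of \cite{lw} in condensed form. The constant was improved to $1/\sqrt{p-1}$ in \cite{lt}.

\begin{thm}\label{jac}
Let $N$ have non-positive sectional curvature, and let $f:M\to N$ have a minimal graph $\Sigma$. If there is an integer $p>1$ such that $\operatorname{rank}df\le p$ and $|\wedge^2df|\le\frac1{p-1}$ everywhere, then $\Sigma$ is stable.
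\end{thm}

\begin{proof}
Let $V$ be admissible, and work at one point with $t=0$. Put $B(v,w)=\langle df(v),\nabla_wV\rangle$. Its symmetric part $S=\frac12\dot G$ is diagonal in the $G$-orthonormal basis $e_i/\sqrt{1+u_i}$ given by Lemma \ref{prod}, with entries $\dot u_i/(2+2u_i)$. Thus \eqref{u} and \eqref{rho} yield
\[
\ddot\rho/\rho\ \ge\ |\nabla V|^2-2|S|^2+(\tr S)^2 ,
\]
where norms and traces are taken with respect to $G$.

We may evaluate the right side in any $G$-orthonormal basis $E_1,\dots,E_n$. Let $\lambda_1,\dots,\lambda_r$ be the non-zero singular values of $df$. Choose the basis so that $df(E_i)=\lambda_ib_i/\sqrt{1+\lambda_i^2}$ for $i\le r$, with the $b_i$ orthonormal, and $df(E_i)=0$ for $i>r$. For $i\le r$ and $j\le n$, set $z_{ij}=\langle b_i,\nabla_{E_j}V\rangle/\sqrt{1+\lambda_i^2}$. Then $B_{ij}=\lambda_iz_{ij}$, and the other rows of $B$ vanish. Moreover,
\[
|\nabla V|^2\ge\sum z_{ij}^2+|B|^2,\qquad 2|S|^2=|B|^2+\sum B_{ij}B_{ji}.
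\]
Let all indices now run from $1$ to $r\le p$. Since $\lambda_i\lambda_j\le\frac1{p-1}$ for $i\ne j$,
\[
\begin{split}
\ddot\rho/\rho&\ge\sum_{i,j}z_{ij}^2+\sum_{i\ne j}\lambda_i\lambda_j\,(z_{ii}z_{jj}-z_{ij}z_{ji})\\
&\ge\sum_{i,j}z_{ij}^2-\frac1{p-1}\Big((r-1)\sum_iz_{ii}^2+\sum_{i\ne j}z_{ij}^2\Big)\ \ge\ 0 .
\end{split}
\]
Integration gives $\ddot A(0)\ge0$.
\end{proof}

\end{document}
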